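\documentclass[a4paper,10pt]{amsart}
\usepackage[hmargin=28mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\GProj}{\mathsf{GProj}}
\DeclareMathOperator{\Gproj}{\mathsf{Gproj}}
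\DeclareMathOperator{\sGProj}{\underline{\mathsf{GProj}}}
\DeclareMathOperator{\sGproj}{\underline{\mathsf{Gproj}}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cp}{\mathrm c}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\HH}{\mathrm H}
\newcommand{\hA}{\widehat A}

\title[Pure-injectivity and finite Cohen--Macaulay type]{Pure-injectivity and finite Cohen--Macaulay type for arbitrary Noether algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Auslander--Ringel--Tachikawa theorem for Gorenstein-projective modules over any module-finite algebra over any commutative noetherian ring. This extends a theorem of Nakamura on complete Gorenstein orders. In particular, over a local base ring, infinite Cohen--Macaulay type always yields a non-compact indecomposable pure-injective object in the stable category of Gorenstein-projective modules.
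\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Ringel--Tachikawa \cite{RT74} and Auslander \cite{Aus76}, finite representation type of an Artin algebra can be recognized on large modules: it holds exactly when all modules decompose into finitely generated ones. Nakamura found a counterpart in positive Krull dimension which involves pure-injective objects. We write $\GProj A$ for the category of Gorenstein-projective right $A$-modules and $\Gproj A$ for the finitely generated ones, and we underline to denote stable categories.

\begin{theorem}[{\cite[Theorem 1.2]{Nak22}}]\label{Nakamura}
For a Gorenstein order $A$ over a complete Cohen--Macaulay (CM) local ring, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ has finite CM representation type.
\item All modules in $\GProj A$ are direct sums of modules in $\Gproj A$.
\item All indecomposable pure-injective objects of $\sGProj A$ are compact.
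\end{enumerate}
\end{theorem}

We determine what becomes of this theorem when $R$ is any commutative noetherian ring and $A$ is any \emph{Noether $R$-algebra}, that is, any module-finite $R$-algebra. Call $A$ \emph{CM-finite} if $\Gproj A=\add G$ for some module $G$. Over a complete local ring this means that $\Gproj A$ has finitely many indecomposables up to isomorphism, and for a Gorenstein order it is condition (1) above. We say that $\sGproj A$ \emph{generates} $\sGProj A$ if every nonzero object receives a nonzero morphism from an object of $\sGproj A$. We do not assume that $\sGProj A$ is compactly generated; pure-injectivity is defined by summation morphisms, as in \cite{Nak22} (see \S\ref{purity}).

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian ring and $A$ a Noether $R$-algebra. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A_\mm$ is CM-finite for every maximal ideal $\mm$ of $R$, and $\sGproj A$ generates $\sGProj A$.
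\item Every module in $\GProj A$ is a direct summand of a direct sum of finitely generated modules.
\item Every indecomposable pure-injective object of $\sGProj A$ is a direct summand of an object of $\sGproj A$.
\item Every indecomposable pure-injective object $X$ of $\sGProj A$ is compact, and the $R$-module $\End(X)/\rad\End(X)$ is finitely generated.
\end{enumerate}
In this case the finitely generated modules in {\rm(2)} can be chosen Gorenstein-projective. If $R$ is henselian local, the words ``a direct summand of'' may be deleted from {\rm(2)} and {\rm(3)}.
\end{theorem}

When $R$ has a dualizing complex, the generation condition in (1) can be tested on finitely generated modules (Proposition~\ref{dualizing}). Our second theorem concerns condition (3) of Theorem~\ref{Nakamura} exactly as it stands. It shows that the implication (3)$\Rightarrow$(1), the difficult part of that theorem, needs no assumption on the algebra.

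\begin{theorem}\label{second}
Let $R$ be a commutative noetherian ring and $A$ a Noether $R$-algebra. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Every indecomposable pure-injective object of $\sGProj A$ is compact.
\item Every object of $\sGProj A$ is a direct sum of compact objects with local endomorphism rings.
\end{enumerate}
These conditions imply that $A_\pp$ is CM-finite for every $\pp\in\Spec R$. If $R$ is semilocal, or is excellent with a dualizing complex, they imply that $A$ is CM-finite.
\end{theorem}

\begin{corollary}\label{cor}
Let $A$ be a Noether $R$-algebra.
\begin{enumerate}[\rm(i)]
\item If $A$ is Iwanaga--Gorenstein, each of the six conditions in Theorems~\ref{main} and~\ref{second} holds if and only if $A_\mm$ is CM-finite for all maximal ideals $\mm$ of $R$.
\item If $R$ is a finitely generated algebra over an uncountable algebraically closed field, the six conditions are equivalent for every $A$.
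\end{enumerate}
\end{corollary}

Thus Theorem~\ref{Nakamura}, with (1) read as CM-finiteness, holds for all Iwanaga--Gorenstein Noether algebras over henselian local rings. For arbitrary Noether algebras over such rings, its conditions satisfy (2)$\Rightarrow$(3)$\Rightarrow$(1). Neither arrow can be reversed, even when $A=R$ is a complete CM local ring (Examples~\ref{curve} and~\ref{KMOT}).

The earlier results closest to Theorem~\ref{main}, apart from Theorem~\ref{Nakamura}, concern (1)$\Leftrightarrow$(2). Chen \cite{Che08} proved this for Iwanaga--Gorenstein Artin algebras, and Beligiannis \cite[Theorem 4.10]{Bel11} for all Artin algebras. There the generation condition says that $A$ is virtually Gorenstein \cite[Theorem 8.2]{Bel05}, and Kimura, Mifune, Otake and Takahashi \cite{KMOT26} showed that it cannot be omitted. Beligiannis \cite[Theorem 4.20]{Bel11} also treated complete commutative local rings having a non-free module in $\Gproj$. Psaroudakis and Rump \cite[Corollary 5.14]{PR22} treated a class of Iwanaga--Gorenstein rings, and Dey, Kimura, Liu and Otake \cite{DKLO25} obtained (2) for complete CM local rings with finitely many indecomposable maximal CM modules.

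The proof of Theorem~\ref{Nakamura} uses that the compact objects are finitely generated modules and, for an isolated singularity, have Auslander--Reiten triangles. Neither fact is available here. We instead cut $\sGProj A$ into pieces indexed by $\Spec R$, each of which is compactly generated (Lemma~\ref{fibre}). Condition (a) forces the pieces to be pure semisimple and mutually orthogonal (Proposition~\ref{decomposition}). Within one piece, Lemma~\ref{socle} replaces Auslander--Reiten triangles, and Proposition~\ref{counting} bounds the number of indecomposables satisfying a finite length condition. Finally, Lemma~\ref{descent} relates these objects to finitely generated $A$-modules.

\begin{remark}
When $\dim R=\infty$, and only then, we use the recent preprint \cite{HLZ26}, through Lemma~\ref{tac}. We do not decide whether (a) implies the conditions of Theorem~\ref{main} for all Artin algebras. It does over uncountable algebraically closed fields, by Corollary~\ref{cor}, and it fails in Krull dimension one, by Example~\ref{curve}.
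\end{remark}

\section{Preliminaries}

From now on $A$ is a Noether $R$-algebra. Modules are right modules unless we say otherwise. A \emph{localizing} subcategory is a triangulated subcategory closed under small direct sums. An object $X$ of an $R$-linear category is \emph{killed} by $x\in R$ if $x\cdot\mathrm{id}_X=0$.

\subsection{Compact objects and pure-injective objects}\label{purity}

An object $X$ of an additive category with small direct sums and products is \emph{pure-injective} if, for each set $I$, the summation morphism $X^{(I)}\to X$ extends along $X^{(I)}\to X^I$. Right adjoint functors preserve such objects \cite[\S2.2]{Nak22}.

Let $\cU$ be a compactly generated triangulated category, and $\cU^\cp$ its subcategory of compact objects. The category $\Mod\cU^\cp$ of additive contravariant functors from $\cU^\cp$ to abelian groups is a locally coherent Grothendieck category. Put $H_X=\Hom(-,X)|_{\cU^\cp}$. The functor $X\mapsto H_X$ is an equivalence from the pure-injective objects of $\cU$ to the injective objects of $\Mod\cU^\cp$ \cite[\S1]{Kra00}. In particular, an indecomposable pure-injective object $X$ has a local endomorphism ring, whose residue division ring we denote by $\Delta(X)$. We call $\cU$ \emph{pure semisimple} if $\Mod\cU^\cp$ is locally noetherian. Then every object is pure-injective, and is a direct sum of compact objects with local endomorphism rings; see \cite[Theorem 9.3]{Bel00} and \cite[Theorem 2.10]{Kra00}.

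We use two results of Neeman, for which see \cite[\S5]{Kra10}. First, a set of compact objects, closed under shifts, generates $\cU$ if and only if its thick closure is $\cU^\cp$. Second, for $B\in\cU^\cp$ the category
\[B^\perp=\{X\in\cU\mid \Hom(\Sigma^iB,X)=0\text{ for all }i\}\]
is compactly generated, its inclusion has a left adjoint $\lambda$, and its compact objects are the direct summands of the $\lambda C$ with $C\in\cU^\cp$. We call this the \emph{localization theorem}.

\subsection{Complexes of projective modules}

Let $\cK=\mathsf K(\Proj A)$. For $X\in\cK$ and a bounded complex $N$ of left $A$-modules, put
\[h_N(X)=\HH^0(X\otimes_AN).\]
Since the terms of $X$ are flat, this is a cohomological functor of $N\in\mathsf D^{\mathrm b}(\Mod A^\op)$. Let $\cD$ and $\cD_\fl$ be the subcategories of those $N$ whose cohomology is finitely generated, respectively of finite length, over $R$.

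For $N\in\cD$ choose a bounded above resolution $P$ by finitely generated projective modules, and set $C_N=\Hom_{A^\op}(P,A)$. By J{\o}rgensen \cite{Jor05} and Neeman \cite[\S7]{Nee08}, $\cK$ is compactly generated and $N\mapsto C_N$ is a duality from $\cD$ to $\cK^\cp$. Moreover
\begin{equation}\label{represent}
\Hom_\cK(C_N,X)\cong h_N(X).
\end{equation}
Indeed, $\Hom_A(C_N,X)$ is the product totalization of $X\otimes_AP$, and the product totalization of $X\otimes_AZ$ is acyclic whenever $Z$ is acyclic and bounded above. In particular, the functors $h_N$ jointly detect isomorphisms.

The \emph{high syzygies} of $N$ are the modules $\Omega^nN=\Coker(P^{-n-1}\to P^{-n})$ for $n\gg0$. They are determined up to projective summands, and there is a morphism $N\to\Sigma^n\Omega^nN$ with perfect cone.

\subsection{Totally acyclic complexes}

Let $\cT=\cT(A)\subseteq\cK$ consist of the \emph{totally acyclic} complexes, namely the acyclic $X$ such that $\Hom_A(X,Q)$ is acyclic for all projective $Q$. We identify $\cT$ with $\sGProj A$ by taking cycles in degree zero. The objects of $\sGproj A$ are compact in $\cT$, and
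\begin{equation}\label{stablehom}
\Hom_\cT(G,X)\cong\HH^0\Hom_A(G,X)\cong h_{G^*}(X)\qquad(G\in\Gproj A,\ X\in\cT),
\end{equation}
where $(-)^*=\Hom_A(-,A)$ is the duality from $\Gproj A$ to $\Gproj A^\op$. A finitely generated module $G$ is Gorenstein-projective if and only if it is reflexive and $\Ext^{>0}(G,A)=0=\Ext^{>0}(G^*,A)$. This can be checked at the maximal ideals of $R$ and, if $R$ is local, after completion.

\begin{lemma}\label{tac}
An acyclic complex $X\in\cK$ is totally acyclic if and only if $X\otimes_AI$ is acyclic for every injective left $A$-module $I$. It suffices to take $I=I_\qq:=\Hom_R(A,E_R(R/\qq))$ for $\qq\in\Spec R$.
\end{lemma}

\begin{proof}
An injective $I$ is a direct summand of $\Hom_R(A,E_R(I))$, which gives the last sentence.

Suppose $d=\dim R<\infty$; compare \cite[Lemma 4.20]{MS11}. Write $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. For an injective $R$-module $E$, the module $E^+$ is flat and
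\[(X\otimes_A\Hom_R(A,E))^+\cong\Hom_A(X,A\otimes_RE^+).\]
Flat $R$-modules have projective dimension at most $d$ \cite{RG71}. By dimension shifting, iterating the pure embedding $F\to F^{++}$ therefore gives each flat module a finite pure coresolution by summands of modules $E^+$. Pure exact sequences remain exact under $A\otimes_R-$. So $\Hom_A(X,A\otimes_RF)$ is acyclic for all free $F$ if and only if it is so for all flat $F$, if and only if it is so for all $F=E^+$. This is the assertion.

For arbitrary $R$, the main theorem of \cite{HLZ26} states that the Gorenstein-projective $A$-modules are exactly the cycle modules of acyclic complexes of projectives that stay acyclic under all the functors $-\otimes_AI$. Hence either condition on $X$ forces $\Ext^{>0}(Z,Q)=0=\Tor_{>0}(Z,I)$ for all cycle modules $Z$ of $X$, all projective $Q$ and all injective $I$. This gives the other condition.
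\end{proof}

So $\cT$ is the kernel of a cohomological functor on $\cK$ preserving direct sums. It is therefore well generated, satisfies Brown representability, and has small products \cite[Theorems 7.5.1 and 5.1.1]{Kra10}. The next statement is in essence due to Iyengar and Krause \cite{IK06}.

\begin{proposition}\label{dualizing}
Let $D$ be a dualizing complex of $R$, taken to be a bounded complex of injective modules, and put $\omega=\Hom_R(A,D)\in\cD$. Then $\cT=(C_{A\oplus\omega})^\perp$ in $\cK$. Moreover, $\sGproj A$ generates $\cT$ if and only if $\cD$ is the thick closure of $\omega$ and $\Gproj A^\op$.
\end{proposition}

\begin{proof}
As $\omega$ is a bounded complex of injectives, $X\otimes_A\omega$ is acyclic for $X\in\cT$. Conversely, tensoring $\omega$ with $R_\qq$ and with the \v Cech complex of $\qq$ yields a shift of $I_\qq$, up to quasi-isomorphism. So if $X\otimes_A\omega$ is acyclic, then so is $X\otimes_AI_\qq$. This proves the first claim. By \eqref{stablehom}, $\sGproj A$ now generates $\cT$ if and only if the shifts of $C_\omega$ and of the $C_{G^*}$ generate $\cK$. The second claim follows.
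\end{proof}

\subsection{Localization and local cohomology}\label{support}

We use the functors of Benson, Iyengar and Krause \cite{BIK08} in the following form. For $X\in\cK$ and $F\in\mathsf D(R)$, let $X\odot F\in\cK$ be the tensor product over $R$ of $X$ with a semifree resolution of $F$. This operation is exact and preserves direct sums in each variable, so it preserves every localizing subcategory of $\cK$. We have $(X\odot F)\otimes_AN\cong(X\otimes_AN)\otimes^{\mathrm L}_RF$. For $\pp\in\Spec R$ put
\[L_\pp X=X\odot R_\pp,\qquad \varGamma_\pp X=X\odot\mathrm R\Gamma_\pp(R_\pp).\]
Call $X$ \emph{$\pp$-local} if $R\setminus\pp$ acts invertibly on it, and \emph{$\pp$-torsion} if $X\odot R_x=0$ for all $x\in\pp$. Each property holds if and only if all the $R$-modules $h_N(X)$ have it. Let $L_\pp\cT$ consist of the $\pp$-local objects of $\cT$, and $\varGamma_\pp\cT$ of those which are also $\pp$-torsion. Then $L_\pp$ is left adjoint to the inclusion $L_\pp\cT\subseteq\cT$, and $\varGamma_\pp$ is right adjoint to the inclusion $\varGamma_\pp\cT\subseteq L_\pp\cT$.

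By \cite[Theorem 2.8]{Nee92}, each $F\in\mathsf D(R)$ lies in the localizing subcategory generated by the $\mathrm R\Gamma_\qq(R_\qq)$ with $F\otimes^{\mathrm L}_R\kappa(\qq)\ne0$. Applying $X\odot-$ gives two facts.
\begin{enumerate}[(S1)]
\item The smallest localizing subcategory of $\cT$ containing all $\varGamma_\pp\cT$ is $\cT$.
\item For $X\in L_\pp\cT$, the cone of $\varGamma_\pp X\to X$ lies in the localizing subcategory generated by the $\varGamma_\qq\cT$ with $\qq\subsetneq\pp$.
\end{enumerate}

\begin{lemma}\label{localize}
The functor $\Phi=-\otimes_RR_\pp$ induces an equivalence $L_\pp\cT\to\cT(A_\pp)$. It identifies $\varGamma_\pp\cT$ with $\varGamma_{\pp R_\pp}\cT(A_\pp)$.
\end{lemma}

\begin{proof}
We have $\Phi C_N=C_{N_\pp}$ and $h_{N_\pp}(\Phi X)=h_N(X)_\pp$, and every bounded complex of finitely generated left $A_\pp$-modules is of the form $N_\pp$. Hence $\Phi$ inverts $X\to L_\pp X$. It sends the compact generators $L_\pp C_N$ of the category of $\pp$-local objects of $\cK$ to compact generators of $\mathsf K(\Proj A_\pp)$, and by \eqref{represent} it is bijective on morphisms between them. As it preserves direct sums, it is an equivalence between these two categories.

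For $\pp$-local $X$, the map $X\otimes_AN\to\Phi X\otimes_{A_\pp}N_\pp$ is a quasi-isomorphism. The injective $A_\pp$-modules are precisely the localizations of the injective $A$-modules. So the equivalence matches total acyclicity, by Lemma~\ref{tac}, as well as the torsion condition.
\end{proof}

\begin{lemma}\label{orthogonal}
Let $W\in\varGamma_\qq\cT$ be compact in $\cT$. Then $W$ is killed by a power of $\qq$, and $\Hom(W,Y)=0$ for all $Y\in\varGamma_\pp\cT$ with $\pp\neq\qq$.
\end{lemma}

\begin{proof}
The object $Y\odot R_x$ is the homotopy colimit of $Y\xrightarrow{x}Y\xrightarrow{x}\cdots$. By compactness, $\Hom(W,Y)$ is thus $\pp$-torsion for any $\pp$ and any $Y\in\varGamma_\pp\cT$. Taking $Y=W$ gives the first claim. Consequently $\Hom(W,Y)$ is local and torsion with respect to both $\pp$ and $\qq$, so it vanishes if $\pp\ne\qq$.
\end{proof}

\section{Proofs of the main theorems}

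Up to and including Lemma~\ref{descent}, we assume that $(R,\mm)$ is local, and we study $\cU=\varGamma_\mm\cT$. By Lemma~\ref{localize}, the results apply to each $\varGamma_\pp\cT$ over a general ring. Write $(-)^\vee=\Hom_R(-,E_R(R/\mm))$ and $S=A/\rad A$, and let $K$ be the Koszul complex on generators of $\mm$. Recall that a complex $Z$ with $\mm$-torsion cohomology is acyclic if and only if $Z\otimes_RK$ is.

\begin{lemma}\label{fibre}
The category $\cU$ is compactly generated. For each $N\in\cD_\fl$ there is $\overline C_N\in\cU^\cp$ with $\Hom_\cU(\overline C_N,-)\cong h_N$, and every object of $\cU^\cp$ is a direct summand of some $\overline C_N$.
\end{lemma}

\begin{proof}
Let $\cK'$ be the category of $\mm$-torsion objects of $\cK$. The objects $C_N$ with $N\in\cD_\fl$ are killed by powers of $\mm$, so they form a thick subcategory of $\cK'$. They generate $\cK'$, because $N\otimes_RK\in\cD_\fl$ for every $N\in\cD$. Hence they are all the compact objects of $\cK'$.

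Let $X\in\cK'$. For $\qq\ne\mm$, the cohomology of $X\otimes_AI_\qq$ is $\mm$-torsion and $\qq$-local, hence zero. By Lemma~\ref{tac}, $X$ is therefore totally acyclic if and only if $X\otimes_AN_0$ is acyclic, where $N_0=(A\oplus A^\vee)\otimes_RK$. Since $A^\vee$ is artinian over $R$, we have $N_0\in\cD_\fl$. So $\cU=(C_{N_0})^\perp$ in $\cK'$, and the localization theorem applies.
\end{proof}

Call $X\in\cU$ \emph{finite} if $\Hom(C,X)$ has finite length over $R$ for every $C\in\cU^\cp$. Equivalently, $h_N(X)$ has finite length for every $N\in\cD_\fl$.

We attach to each $X\in\cU$ a complex $J$ of injective left $A$-modules. The $\mm$-torsion subcomplex of $X^\vee$ consists of injective modules, and it is canonically homotopy equivalent to $\check C\otimes_RX^\vee$, where $\check C$ is the \v Cech complex of $\mm$ \cite[\S2.4]{Nak22}. In particular it is acyclic. By \cite[Appendix B]{Kra05} it is the direct sum of a contractible complex and a complex $J$ whose cycles are essential in every degree. The inclusion $J\to X^\vee$ induces isomorphisms
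\begin{equation}\label{dual}
\HH^i\Hom_{A^\op}(N,J)\cong\HH^{-i}(X\otimes_AN)^\vee
\end{equation}
for all $\mm$-torsion modules $N$. As $\Hom_{A^\op}(S,J)$ has zero differential, $J^i$ is the injective envelope of its socle $\HH^{-i}(X\otimes_AS)^\vee$.

\begin{lemma}\label{detect}
If $X\in\cU$ is nonzero, then $\Hom(\overline C_S,X)\neq0$.
\end{lemma}

\begin{proof}
If $h_S(X)=0$, then $J^0=0$, so $J=J^{<0}\oplus J^{>0}$ as complexes. The complex $J^{>0}$ is acyclic, bounded below and consists of injectives, so it is contractible. By \eqref{dual} and Lemma~\ref{tac}, $\Hom(J^i,J^{<0})$ is acyclic for each $i$. Since $J^{<0}$ is bounded above, descending induction produces a contracting homotopy for it too. Now \eqref{dual} shows that $X\otimes_AN$ is acyclic for all $N$ of finite length, so $X=0$ by Lemma~\ref{fibre}.
\end{proof}

\begin{remark}\label{finite}
Suppose that $X\in\cU$ is compact and finite. Then the socle of each $J^i$ has finite length, so $J^i\in\add A^\vee$ is artinian over $R$. Also $\End(X)$ has finite length, so $X$ is killed by a power of $\mm$. Hence $(X^\vee)_x$ is contractible for $x\in\mm$, and $J\to X^\vee$ is a homotopy equivalence. Therefore \eqref{dual} holds for every bounded complex $N$.
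\end{remark}

\begin{lemma}\label{socle}
If $X\in\cU$ is nonzero, compact and finite, then $H_X$ has a simple subobject in $\Mod\cU^\cp$.
\end{lemma}

\begin{proof}
Let $V\subseteq J^0$ be the module of cycles, and let $K'$ be the Koszul complex on generators of a power of $\mm$ killing $X$. As $V$ is artinian, $N_1=V\otimes_RK'$ belongs to $\cD_\fl$. We claim that for $N\in\cD_\fl$ and $0\ne a\in h_N(X)$, some natural transformation $h_N\to h_{N_1}$ of functors on $\cU$ does not annihilate $a$.

On $\cU$ we have $h_N\cong h_{\Sigma^n\Omega^nN}$ for $n\gg0$. By Lemma~\ref{tac} this functor is isomorphic to $h_{N'}$, where the module $N'$ is an $n$th cosyzygy of $\Omega^nN$. View $a$ in $h_{N'}(X)$, and choose an element of $h_{N'}(X)^\vee$ that is nonzero on $a$. By \eqref{dual} it is represented by a homomorphism $u\colon N'\to V$. By naturality it factors through $h_u\colon h_{N'}(X)\to h_V(X)$, so $h_u(a)\neq0$. Finally, $X\to X\otimes_RK'$ is a split monomorphism in $\cK$, so $h_V(X)\to h_{N_1}(X)$ is injective. This proves the claim.

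By Yoneda's lemma and Lemma~\ref{fibre}, the claim shows that every nonzero subfunctor $F\subseteq H_X$ has $F(\overline C_{N_1})\neq0$. Choose $F$ with $F(\overline C_{N_1})$ of least length. All nonzero subfunctors of $F$ take the same value at $\overline C_{N_1}$. Their intersection is thus nonzero, and hence simple.
\end{proof}

\begin{lemma}\label{descent}
If $X\in\cU$ is nonzero, compact and finite, then there is $N\in\cD_\fl$ with Gorenstein-projective high syzygies such that $X\otimes_AN$ is not acyclic.
\end{lemma}

\begin{proof}
Let $\hA=A\otimes_R\widehat R$. Since $J^i\in\add A^\vee$ and $A^{\vee\vee}=\hA$, the complex $W=\Hom_{A^\op}(A^\vee,J)$ consists of finitely generated projective left $\hA$-modules, and $J\cong A^\vee\otimes_{\hA}W$. The complex $W$ is acyclic by \eqref{dual}, and so is $\Hom_{\hA^\op}(W,\hA)\cong J^\vee$. Hence $M=\Coker(W^{-1}\to W^0)$ lies in $\Gproj\hA^\op$. It is not projective, for otherwise $W$ and $J$ would be contractible and $X$ would be zero. Thus $W^0\to M$ represents a nonzero cohomology class of
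\[\Hom_{\hA^\op}(W,M)\cong J^\vee\otimes_{\hA}M\cong\Hom_{\hA^\op}(M,J)^\vee.\]
So the complex $\Hom_{\hA^\op}(M,J)$ of $\mm$-torsion modules is not acyclic, and neither is $\Hom_{\hA^\op}(M\otimes_RK,J)$.

The complex $M\otimes_RK$ has cohomology of finite length. Choose a bounded complex $N$ of finitely generated left $A$-modules with an $A$-linear quasi-isomorphism $N\to M\otimes_RK$. The induced map $N\otimes_R\widehat R\to M\otimes_RK$ is again a quasi-isomorphism. The terms of $J$ are injective over $\hA$, so
\[\Hom_{A^\op}(N,J)\cong\Hom_{\hA^\op}(N\otimes_R\widehat R,J)\]
is not acyclic. By Remark~\ref{finite}, neither is $X\otimes_AN$. Being a bounded complex over $\Gproj\hA^\op$, the complex $M\otimes_RK$ has Gorenstein-projective high syzygies over $\hA$. Up to projective summands these are the completions of the high syzygies of $N$, which are therefore Gorenstein-projective.
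\end{proof}

We now return to an arbitrary commutative noetherian ring $R$.

\begin{proposition}\label{decomposition}
Assume that every pure-injective object of $\cT$ with local endomorphism ring is compact. Then:
\begin{enumerate}[\rm(i)]
\item Each $\varGamma_\pp\cT$ is pure semisimple, and its indecomposable objects are compact and pure-injective in $\cT$.
\item $\Hom(\varGamma_\qq\cT,\varGamma_\pp\cT)=0$ for $\qq\neq\pp$, and every object of $\cT$ has the form $\bigoplus_\pp Y_\pp$ with $Y_\pp\in\varGamma_\pp\cT$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use induction on the height of $\pp$. By Brown representability in $L_\pp\cT\simeq\cT(A_\pp)$, the functor $\varGamma_\pp\colon L_\pp\cT\to\varGamma_\pp\cT$ has a right adjoint $\rho$. Its left adjoint is an inclusion, so $\rho$ is fully faithful and $\varGamma_\pp\rho\cong\mathrm{id}$.

Let $Y$ be an indecomposable pure-injective object of $\varGamma_\pp\cT$. Since $\rho$ and the inclusion $L_\pp\cT\subseteq\cT$ are right adjoints, $\rho Y$ is pure-injective in $\cT$. Its endomorphism ring is local, so it is compact in $\cT$. Consider the triangle
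\[Y\cong\varGamma_\pp\rho Y\longrightarrow\rho Y\longrightarrow Z\longrightarrow\Sigma Y.\]
By (S2) and induction, $Z$ lies in the localizing subcategory generated by objects that are compact in $\cT$ and belong to some $\varGamma_\qq\cT$ with $\qq\subsetneq\pp$. Lemma~\ref{orthogonal} gives $\Hom(Z,\Sigma Y)=0$. So the triangle splits, and $Y\cong\rho Y$ by indecomposability. Thus $Y$ is compact and pure-injective in $\cT$. In particular it is compact in $\varGamma_\pp\cT$, and this category is pure semisimple by Lemma~\ref{fibre} and Proposition~\ref{Cohen}. All its indecomposable objects are then pure-injective, so what we proved about $Y$ applies to them.

(ii) The vanishing follows from (i) and Lemma~\ref{orthogonal}. Since each object of $\varGamma_\pp\cT$ is a direct sum of compact objects of $\cT$, every morphism $\bigoplus Y_\pp\to\bigoplus Y'_\pp$ is diagonal. Such direct sums therefore form a localizing subcategory, which is $\cT$ by (S1).
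\end{proof}

In this situation, Lemmas~\ref{detect} and~\ref{socle} show that each $R_\pp$-linear category $\varGamma_\pp\cT$ satisfies the hypotheses of Proposition~\ref{counting}. We will also use that a nonzero finitely generated $R$-module can be $\pp$-local only if $\pp$ is maximal, by Nakayama's lemma.

\begin{proof}[Proof of Theorem~\ref{second}]
Clearly (b) implies (a), and Proposition~\ref{decomposition} gives the converse. Assume these conditions.

Suppose first that $\varGamma_\mm\cT\neq0$ for only finitely many maximal ideals $\mm$. In $\cT$, each $G\in\Gproj A$ is a finite direct sum of indecomposable objects. Such a summand $Y$ lies in some $\varGamma_\pp\cT$. As $\End(Y)$ is finitely generated over $R$ and $\pp$-local, $\pp$ is maximal. As $G$ has a complete resolution by finitely generated projective modules, $Y$ is finite in $\varGamma_\pp\cT$. By Proposition~\ref{counting}(i), only finitely many objects $Y_1,\dots,Y_n$ arise in this way, up to isomorphism. Choose $G_i\in\Gproj A$ having $Y_i$ as a summand in $\cT$. Then $\Gproj A=\add(A\oplus G_1\oplus\dots\oplus G_n)$.

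This settles the semilocal case. Condition (b) passes to $L_\pp\cT\simeq\cT(A_\pp)$, so every $A_\pp$ is CM-finite.

Finally, let $R$ be excellent with a dualizing complex. Excellent rings are J-2, so $\cD$ is the thick closure of one object by \cite[Theorem 4.15]{ELS20}. By Proposition~\ref{dualizing} and the localization theorem, $\cT$ is generated by the shifts of one compact object. This object has only finitely many nonzero components $Y_\pp$. Hence $\varGamma_\pp\cT=0$ for almost all $\pp$, and the argument above applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1)$\Rightarrow$(3). The category $\cT$ is compactly generated, and $\cT^\cp$ consists of the direct summands of objects of $\sGproj A$. Let $Y$ be an indecomposable pure-injective object. Since $\End(Y)$ is local, $Y$ is $\mm$-local for some maximal ideal $\mm$.

The objects $L_\mm G$ with $G\in\Gproj A$ are compact generators of $L_\mm\cT$, and Lemma~\ref{localize} takes them into $\sGproj A_\mm$. Write $\Gproj A_\mm=\add G_0$. Then $\cT(A_\mm)^\cp=\add G_0$, so $\Mod(L_\mm\cT)^\cp$ is the module category of the noetherian ring $\underline{\End}(G_0)$. Hence $L_\mm\cT$ is pure semisimple, $Y$ is compact in it, and $H_Y$ is a noetherian indecomposable injective object. By Nakayama's lemma no $x\in\mm$ acts invertibly on $H_Y$, so $x$ has nonzero kernel. For $n\gg0$, the kernel and image of $x^n$ intersect trivially. Since $H_Y$ is uniform, $x^n$ kills $Y$.

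Let $K'$ be the Koszul complex on generators of a power of $\mm$ killing $Y$. Then $Y$ is a summand of $Y\otimes_RK'$, which lies in the thick closure of the objects $L_\mm(G\odot K')$. Each $G\odot K'$ is compact in $\cT$. It is also killed by a power of the maximal ideal $\mm$, so it is already $\mm$-local. Therefore $Y\in\cT^\cp$.

(3)$\Rightarrow$(2). By Proposition~\ref{decomposition}, each $M\in\GProj A$ is a direct sum of indecomposable pure-injective objects in $\cT$. So it is a summand in $\cT$ of some $\bigoplus G_j$ with $G_j\in\Gproj A$. As a module, $M$ is then a summand of the direct sum of $\bigoplus G_j$ and a free module. This proves (2), with Gorenstein-projective terms.

(2)$\Rightarrow$(4). Let $M\in\GProj A$ have a local endomorphism ring in $\cT$. Choose maps $M\xrightarrow{i}\bigoplus F_j\xrightarrow{p}M$ with $pi=1$ and all $F_j$ finitely generated. As $M$ is not projective, some component $a\colon F_j\to M$ of $p$ does not factor through a projective module. Let $e$ be the projection onto a finite subsum $F$ containing the image of $ia$. Then $(1-pei)a=0$, so $1-pei$ is not a unit of $\End_\cT(M)$, and $pei$ is a unit. Thus $M$ is a retract of $F$ in the stable category of all $A$-modules. It follows that $M$ is compact in $\cT$ and that $\End_\cT(M)$ is finitely generated over $R$. Proposition~\ref{decomposition} now applies. It shows that all indecomposable objects of $\cT$ have local endomorphism rings, and (4) follows.

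(4)$\Rightarrow$(1). Each $A_\mm$ is CM-finite by Theorem~\ref{second}. By Proposition~\ref{decomposition}, it remains to show that each indecomposable $Y\in\varGamma_\pp\cT$ receives a nonzero morphism from $\sGproj A$. For every such $Y$, the $R$-module $\Delta(Y)$ is finitely generated, $\pp$-local and killed by a power of $\pp$. So $\pp$ is maximal and $\Delta(Y)$ has finite length. By Proposition~\ref{counting}(ii), $Y$ is finite.

Apply Lemma~\ref{descent} over $A_\pp$, and regard the resulting $N$ as a complex of left $A$-modules. Its cohomology has finite length and is supported at $\pp$. Let $G'$ be a sufficiently high syzygy of $N$ over $A$. It is Gorenstein-projective at $\pp$ and projective at all other maximal ideals, so $G'=G^*$ for some $G\in\Gproj A$. Since $Y\otimes_AN$ is not acyclic, neither is $Y\otimes_AG^*$. By \eqref{stablehom}, some shift of $G$ maps nontrivially to $Y$.

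Finally, let $R$ be henselian local. Then finitely generated $A$-modules are finite direct sums of modules with local endomorphism rings. By \cite[Theorem 1]{War69}, a summand of a direct sum of finitely generated modules is itself such a direct sum. Under (2), every module in $\GProj A$ is therefore a direct sum of modules in $\Gproj A$, and every indecomposable object of $\cT$ is isomorphic to an object of $\sGproj A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (4) always implies (a). In case (i), $\sGproj A$ generates $\cT$ by \cite[Theorem 4.1]{Che11}, so the two theorems give the assertion.

In case (ii), let $k$ be the field and assume (a). By Proposition~\ref{dualizing}, $\cT=B^\perp$ for some $B\in\cK^\cp$. For $C\in\cK^\cp$, the reflection $\lambda C$ is the homotopy colimit of a sequence $C=X_0\to X_1\to\cdots$. Here $X_{n+1}$ is the cone of the morphism to $X_n$ from a direct sum of shifts of $B$, indexed by $k$-bases of the spaces $\Hom(\Sigma^iB,X_n)$. Morphism spaces in $\cK^\cp$ are finitely generated over $R$, hence of countable dimension. By induction the same bound holds for $\Hom(C',X_n)$, and thus for $\Hom(\lambda C',\lambda C)$, whenever $C'\in\cK^\cp$.

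So $\Delta(Y)$ has countable dimension for each indecomposable pure-injective object $Y$. It is algebraic over $k$, because a transcendental element $y$ would give uncountably many linearly independent elements $(y-c)^{-1}$ with $c\in k$ (Amitsur's argument). Hence $\Delta(Y)=k$, and (4) holds.
\end{proof}

The following examples show that the distinctions made in the two theorems are needed.

\begin{example}\label{curve}
\emph{Condition {\rm(a)} does not imply {\rm(2)}.} Let $k$ be a field and
\[A=R=k[[x,y,z]]/(x^2,xz,yz).\]
The defining ideal is $(x^2,z)\cap(x,y)$. So $(R,\mm)$ is a complete CM local ring of dimension one, with minimal primes $\pp=(x,z)$ and $\qq=(x,y)$. The element $t=y+z$ is regular, and $B=R/tR\cong k[x,y]/(x,y)^2$.

Let $X\in\varGamma_\mm\cT$. Over $R$, the module $B$ has finite projective dimension and $B^\vee$ has finite injective dimension. So $X\otimes_RB$ is totally acyclic over $B$ by Lemma~\ref{tac}. After removing a contractible summand, we may assume that its differential has image in the radical. Its cycle modules are then $k$-vector spaces which are Gorenstein-projective over $B$. They vanish, because $\Ext^1_B(k,B)\ne0$. Thus $X\otimes_Rk$ is acyclic, and $X=0$ by Lemma~\ref{detect}.

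It follows that $X\cong X\odot R_t$ for all $X\in\cT$. We have $R_t=R_\pp\times R_\qq$, where $R_\pp=k((y))[x]/(x^2)$ and $R_\qq$ is a field. Lemma~\ref{localize} gives
\[\sGProj R\simeq\cT(R_\pp)\simeq\Mod k((y)).\]
The only indecomposable object is compact, so (a) holds. Its endomorphism ring $k((y))$ is not finitely generated over $R$, so (4) fails, and hence so does (2).
\end{example}

\begin{example}\label{KMOT}
\emph{CM-finiteness does not imply {\rm(a)}.} By \cite[Theorem 1.4]{KMOT26}, there is a finite-dimensional commutative local $\mathbb C$-algebra $A$ with $\sGproj A=0$ and $\sGProj A\ne0$. It is CM-finite but violates (1). By Corollary~\ref{cor}(ii), $\sGProj A$ has a non-compact indecomposable pure-injective object.
\end{example}

\begin{example}
\emph{Direct summands are needed over non-henselian rings.} Let $(R,\mm)$ be the local ring of the complex curve $y^2=x^2+x^3$ at the origin, so that $\widehat R\cong\mathbb C[[u,v]]/(uv)$. Completion is fully faithful on $\sGproj R$, as the stable morphism modules have finite length. The non-free indecomposable maximal CM $\widehat R$-modules are $\widehat R/(u)$ and $\widehat R/(v)$. Since $R$ is a domain, they occur with equal multiplicity in the completion of any $G\in\Gproj R$, so $G$ is stably a direct sum of copies of $\mm$. Thus $R$ is Gorenstein and CM-finite. However, $\underline{\End}(\mm)\cong\mathbb C\times\mathbb C$. So $\mm$ splits in $\sGProj R$ into two indecomposable objects, neither of which is a direct sum of objects of $\sGproj R$.
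\end{example}

\appendix
\section{Pure semisimple triangulated categories}

In this appendix $\cU$ is any compactly generated triangulated category. We use only \S\ref{purity}.

\subsection{A criterion for pure semisimplicity}

The proof below adapts Cohen's argument with a maximal infinitely generated ideal. For related results on modules over a ring, see \cite[Chapter 11]{Pre88} and \cite{Cou11}.

\begin{proposition}\label{Cohen}
If every indecomposable pure-injective object of $\cU$ is compact, then $\cU$ is pure semisimple.
\end{proposition}

\begin{proof}
Suppose that $H_C$ is not noetherian for some $C\in\cU^\cp$. By Zorn's lemma, it has a subobject $V$ that is maximal among those which are not finitely generated. Two strictly larger subobjects are finitely generated, and so is their intersection, because $H_C$ is coherent. Hence $H_C/V$ is uniform. Its injective envelope is $H_Y$ for an indecomposable pure-injective object $Y$, which is compact by assumption. As a finitely generated subobject of the coherent object $H_Y$, the quotient $H_C/V$ is finitely presented. So $V$ is finitely generated, a contradiction.
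\end{proof}

\subsection{Counting finite objects}

Now let $\cU$ be linear over a commutative ring $R$. As before, $X$ is \emph{finite} if $\Hom(C,X)$ has finite length over $R$ for all $C\in\cU^\cp$. The next result refines the quasi-compactness argument of Prest and Laking \cite[Appendix A]{Nak22}. The difference is that only the finite objects are assumed to be isolated in the Ziegler spectrum.

\begin{proposition}\label{counting}
Let $\cU$ be pure semisimple. Assume that some $C_0\in\cU^\cp$ satisfies $\Hom(C_0,X)\ne0$ for all $X\ne0$, and that $H_X$ has a simple subobject for every finite indecomposable $X$.
\begin{enumerate}[\rm(i)]
\item Up to isomorphism, there are only finitely many finite indecomposable objects.
\item If $\Delta(Y)$ has finite length over $R$ for all indecomposable $Y$, then all indecomposable objects are finite.
\end{enumerate}
\end{proposition}

\begin{proof}
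Let $\cA$ be the category of noetherian objects of $\Mod\cU^\cp$, and let $\cB\subsetneq\cA$ be a Serre subcategory. By the ascending chain condition, there is $F\in\cA\setminus\cB$ all of whose proper quotients lie in $\cB$. No nonzero subobject of $F$ lies in $\cB$. Also $F$ is uniform, since otherwise it would embed in a direct sum of two proper quotients. Let $H_Y$ be its injective envelope, so that $Y$ is indecomposable and compact. Then
\[\Hom(\cB,H_Y)=0.\]
Consequently every nonzero morphism $F\to H_Y$ is a monomorphism. By injectivity, $\Hom(F,H_Y)$ is a simple $\End(Y)$-module, so it is isomorphic to $\Delta(Y)$. Moreover $H_{C_0}\notin\cB$, because $\Hom(C_0,Y)\ne0$. Thus no proper Serre subcategory contains $H_{C_0}$, and by Zorn's lemma each lies in a maximal proper one.

We claim that if $\cB$ is maximal proper and contains all simple objects, then $\Delta(Y)$ has infinite length over $R$. Suppose not. The objects $F'\in\cA$ with $\Hom(F',H_Y)$ of finite length form a Serre subcategory containing $\cB$ and $F$, hence all of $\cA$. So $Y$ is finite, and $H_Y$ has a simple subobject. This contradicts $\Hom(\cB,H_Y)=0$.

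(i) Let $\cB_0$ consist of the $F'\in\cA$ with $\Hom(F',H_X)=0$ for all but finitely many isomorphism classes of finite indecomposable $X$. It is a Serre subcategory. It contains the simple objects, since a simple object maps nontrivially to only one indecomposable injective. If (i) fails, then $H_{C_0}\notin\cB_0$. Choose a maximal proper $\cB\supseteq\cB_0$, and take $F$ and $Y$ as above. As $F\notin\cB_0$, there is a nonzero morphism $F\to H_X$ with $X$ finite, and it extends to $H_Y$. Thus $\Hom(Y,X)$ is a nonzero $\End(Y)$-module, of finite length over $R$ because $Y$ is compact. It has $\Delta(Y)$ as a quotient, contradicting the claim.

(ii) By the claim, no proper Serre subcategory contains all simple objects. So every object of $\cA$ has finite length. For a simple object $F$ and an indecomposable $Y$, the $R$-module $\Hom(F,H_Y)$ is zero or isomorphic to $\Delta(Y)$. Hence $\Hom(C,Y)=\Hom(H_C,H_Y)$ has finite length over $R$ for all $C\in\cU^\cp$.
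\end{proof}

\end{document}
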